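# A short proof of Sherman's theorem on the odd symmetries of the Duflo–Serganova functor

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $u$ be an odd element of rank $r$, with semisimple square, in a finite-dimensional symmetrizable Kac–Moody superalgebra $\mathfrak g$. Sherman constructed Lie superalgebras $\mathfrak g(u,\mathfrak k)$ acting on the functor $DS_u$ and proved that the largest is $\mathfrak g_u\times\mathbb C^{0|r}$. We compute all of them at once from one explicit complex: $\mathfrak g(u,\mathfrak k)\cong\mathfrak g_u\times\mathbb C^{0|\dim Z(\mathfrak k)}$. The normal form that defines the rank is obtained by a short convexity argument, without classifying orbits. We also prove Sherman's companion theorem on supergroups without spectral sequences.

## 1. Introduction

We work over $\mathbb C$. Subscripts $0,1$ denote parity, superscripts denote centralizers or invariants, and $Z$ denotes the centre.

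Let $\mathfrak g$ be a finite-dimensional symmetrizable Kac–Moody superalgebra. Let $u\in\mathfrak g_1$ be such that $c=[u,u]$ is semisimple. If $c$ acts semisimply on a module $M$, then $DS_uM=M_u$ is the cohomology of $u$ on $M^c$ [DS, GHSS].

Call a subsuperalgebra $\mathfrak k\subseteq[u,\mathfrak g^c]$ *admissible* if $\mathfrak g$ is a semisimple $\mathfrak k$-module. Such a $\mathfrak k$ commutes with $u$ and $c$. Following [Sh], put
$$\mathfrak g(u,\mathfrak k)=\bigl(\mathfrak g^{\mathfrak k}/Z(\mathfrak k)\bigr)_u .$$

The element $u$ has *rank* $r$ if, for some Cartan subalgebra $\mathfrak h$ of $\mathfrak g_0$,
$$u=\sum_{i=1}^r(e_i+a_if_i),\qquad 0\ne e_i\in\mathfrak g_{\alpha_i},\quad 0\ne f_i\in\mathfrak g_{-\alpha_i},\quad a_i\in\mathbb C,\tag{1}$$
where the $\alpha_i$ are linearly independent, mutually orthogonal isotropic roots.

**Theorem A.** *Let $u$ have rank $r$. For every admissible $\mathfrak k$ we have $\dim Z(\mathfrak k)\le r$ and*
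$$\mathfrak g(u,\mathfrak k)\cong\mathfrak g_u\times\mathbb C^{0|\dim Z(\mathfrak k)} .$$
*The subalgebra $\mathfrak t=\sum_i[\mathfrak g_{\alpha_i},\mathfrak g_{-\alpha_i}]$ is admissible and abelian of dimension $r$. Hence every $\mathfrak g(u,\mathfrak k)$ embeds in*
$$\mathfrak g(u,\mathfrak t)\cong\mathfrak g_u\times\mathbb C^{0|r}.$$

The last assertion is the main theorem of [Sh] (Theorem 1.1). There $\mathfrak k$ must act semisimply on a chosen category of modules containing the adjoint module, so every $\mathfrak k$ allowed there is admissible. The subalgebra $\mathfrak t$ that attains the maximum is the one used in [Sh].

### Previous proofs

The only earlier proof I know is Sherman's [Sh, §3]. After a lemma on taking invariants, it has three parts.

1. Three comparison lemmas reduce the problem to a maximal toral subalgebra of $[u,\mathfrak g^c]$.
2. The form (1) is derived from the structure of centralizers, the classification of finite-dimensional Kac–Moody superalgebras, the classification of square-zero orbits [GHSS, Theorem 5.1], and a separate calculation for $\mathfrak{gl}(n|n)$. Serganova and Sherman [SS1, §3] take the same route.
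3. The answer is read off from the maximality of $\mathfrak t$ and a decomposition $\mathfrak g^{\mathfrak t}\cong\mathfrak g_u\times\mathfrak{gl}(1|1)^r$. The verification of these two facts is left to the reader.

### What is new

Section 2 replaces parts 1 and 3 by one calculation, which shows that only the centre of $\mathfrak k$ matters. It needs neither the comparison lemmas nor the product decomposition of $\mathfrak g^{\mathfrak t}$. It also determines every $\mathfrak g(u,\mathfrak k)$, not only the largest.

Section 3 replaces part 2 by a direct argument with no case distinctions.

Section 4 is independent of these two sections. It gives a short proof of Sherman's supergroup theorem [Sh, Theorems 1.2 and 4.3].

No result about the Duflo–Serganova functor from [Sh] or its sequels is assumed.

### Standard facts used

We use the following textbook properties of $\mathfrak g$ (see [K], [CW, Ch. 1], [Se]). None of them involves $u$.

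* **(F1)** $\mathfrak g_0$ is the Lie algebra of a connected reductive group $G_0$ acting on $\mathfrak g$. For a Cartan subalgebra $\mathfrak h$ of $\mathfrak g_0$ we have $\mathfrak g=\mathfrak h\oplus\bigoplus_{\alpha\neq0}\mathfrak g_\alpha$. Root spaces are one-dimensional, and parity is additive on roots.
* **(F2)** $\mathfrak g$ has an even nondegenerate invariant form. We have $[\mathfrak g_\alpha,\mathfrak g_{-\alpha}]=\mathbb Ch_\alpha$, where $h_\alpha\in\mathfrak h$ corresponds to $\alpha$ under the form.
* **(F3)** The even roots are non-isotropic and form a reduced root system, so their Cartan integers $2(\beta,\gamma)/(\gamma,\gamma)$ are at most $3$. Twice a non-isotropic odd root is an even root.
* **(F4)** Define positive roots by a real linear function that vanishes on no root. Then the positive roots that are not sums of two positive roots are linearly independent.

A *toral* subalgebra is an even abelian subalgebra of semisimple elements. We also use Jordan decomposition, and the conjugacy of maximal toral subalgebras in the Lie algebra of a linear algebraic group [B].

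## 2. Proof of Theorem A

The first lemma uses the argument of [Sh, Lemma 3.1].

**Lemma 1.** *Let $\mathfrak k$ be admissible. Then $Z(\mathfrak k)$ is toral. For every subspace $\mathfrak z\subseteq Z(\mathfrak k)$, inclusion induces an isomorphism of Lie superalgebras*
$$(\mathfrak g^{\mathfrak k}/\mathfrak z)_u\cong(\mathfrak g^{\mathfrak z}/\mathfrak z)_u .$$

*Proof.* By Schur's lemma, an even element of $Z(\mathfrak k)$ acts by a scalar on each simple $\mathfrak k$-summand of $\mathfrak g$. An odd element of $Z(\mathfrak k)$ has square zero, so it acts by zero on each summand. It is therefore zero, since $\mathfrak g^{\mathfrak h}$ is even. Thus $Z(\mathfrak k)$ is toral.

Write $\mathfrak g=\mathfrak g^{\mathfrak k}\oplus N$, where $N$ is the sum of the nontrivial simple $\mathfrak k$-submodules. Both summands are $u$-stable. Since $\mathfrak k$ consists of boundaries, it acts by zero on $\mathfrak g_u$, and hence on $N_u$. But $N_u$ is a subquotient of $N$, so $N_u=0$. The $u$-stable direct summand $N^{\mathfrak z}$ of $N$ then also has zero cohomology. Finally, $\mathfrak g^{\mathfrak z}/\mathfrak z=(\mathfrak g^{\mathfrak k}/\mathfrak z)\oplus N^{\mathfrak z}$. ∎

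**Lemma 2.** *If $\alpha,\beta$ are roots with $(\alpha,\alpha)=(\alpha,\beta)=0$, then $\alpha+\beta$ is not a root.*

*Proof.* Suppose it is. Since $\alpha$ is odd, one of $\beta,\alpha+\beta$ is an even root $\gamma$ and the other is an odd root $\gamma'$. We have $(\gamma',\gamma')=(\gamma',\gamma)=(\gamma,\gamma)\ne0$. So $2\gamma'$ is an even root and $2(2\gamma',\gamma)/(\gamma,\gamma)=4$, contrary to (F3). ∎

Now let $u$ be as in (1). Rescale $f_i$ so that $[e_i,f_i]=h_{\alpha_i}$. By Lemma 2, these are the only nonzero brackets among the $e_i$ and $f_j$. Put
$$\mathfrak t=\operatorname{span}(h_{\alpha_1},\dots,h_{\alpha_r})\ \subseteq\ \mathfrak s=\bigcap_i\ker\alpha_i\ \subseteq\ \mathfrak h .$$
Then $[u,f_i]=h_{\alpha_i}$, and $c=2\sum a_ih_{\alpha_i}\in\mathfrak t$ commutes with each $f_i$. So $\mathfrak t$ is admissible, of dimension $r$.

Let $\mathfrak k$ be admissible and put $\mathfrak z=Z(\mathfrak k)$.

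**Step 1: we may assume $\mathfrak z\subseteq\mathfrak t$.** A root vanishing on $\mathfrak s$ is a linear combination of the $\alpha_i$, so it is isotropic and therefore odd. Thus $\mathfrak g_0^{\mathfrak s}=\mathfrak h$. Since $\mathfrak h^u=\mathfrak s$, it follows that $\mathfrak s$ is a maximal toral subalgebra of $\mathfrak g_0^u$.

After conjugating $\mathfrak k$ by the stabilizer of $u$ in $G_0$, we may therefore assume $\mathfrak z\subseteq\mathfrak s$. By invariance of the form, $\mathfrak z\subseteq[u,\mathfrak g]$ is orthogonal to $\mathfrak s\subseteq\mathfrak g^u$. The orthogonal complement of $\mathfrak s$ in $\mathfrak h$ is $\mathfrak t$. Hence $\mathfrak z\subseteq\mathfrak t$, and in particular $\dim\mathfrak z\le r$.

Lemma 1, applied to $\mathfrak k$ and then to $\mathfrak t$, now gives
$$\mathfrak g(u,\mathfrak k)\cong(\mathfrak g^{\mathfrak z}/\mathfrak z)_u\cong(\mathfrak g^{\mathfrak t}/\mathfrak z)_u .$$

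**Step 2: the cohomology of $\mathfrak g^{\mathfrak t}/\mathfrak z$.** Let $\mathfrak m$ be the sum of $\mathfrak s$ and the root spaces of $\mathfrak g^{\mathfrak t}$ other than the $\mathfrak g_{\pm\alpha_i}$. By Lemma 2, $\mathfrak m$ is the centralizer in $\mathfrak g^{\mathfrak t}$ of all the $e_i,f_i$. In particular it is a subalgebra.

Choose $d_i\in\mathfrak h$ with $\alpha_j(d_i)=\delta_{ij}$. Put $D=\operatorname{span}(d_i)$ and $F=\operatorname{span}(f_i)$. Since $[u,d_i]=-e_i+a_if_i$, we have
$$\mathfrak g^{\mathfrak t}=\mathfrak m\oplus F\oplus D\oplus[u,D].$$
The differential $\operatorname{ad}u$ kills $\mathfrak m$ and $[u,D]$. It maps $D$ isomorphically onto $[u,D]$, and $F$ isomorphically onto $\mathfrak t\subseteq\mathfrak m$. Therefore
$$(\mathfrak g^{\mathfrak t}/\mathfrak z)_u=\mathfrak m/\mathfrak t\ \oplus\ \{f\in F:[u,f]\in\mathfrak z\}.$$
The second summand is odd, of dimension $\dim\mathfrak z$. It is central because $[F,\mathfrak m]=[F,F]=0$. Thus
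$$\mathfrak g(u,\mathfrak k)\cong\mathfrak m/\mathfrak t\times\mathbb C^{0|\dim\mathfrak z}.$$
The case $\mathfrak k=0$ identifies $\mathfrak m/\mathfrak t$ with $\mathfrak g_u$. This proves Theorem A. ∎

Step 1 also shows that $r=\operatorname{rk}G_0-\operatorname{rk}\operatorname{Stab}_{G_0}(u)$. So the rank does not depend on the expression (1).

## 3. Every element with semisimple square has a rank

**Proposition 3.** *If $u\in\mathfrak g_1$ and $c=[u,u]$ is semisimple, then $u$ has the form (1).*

We start from a maximal torus of the stabilizer of $u$. This is the familiar first step of Bala–Carter theory, which Entova-Aizenbud and Serganova [ES] adapt to odd elements.

*Proof.* Choose a maximal toral subalgebra $\mathfrak s$ of $\mathfrak g_0^u$ containing $c$, and a Cartan subalgebra $\mathfrak h\supseteq\mathfrak s$ of $\mathfrak g_0$. Write $u=\sum_{\gamma\in S}u_\gamma$ with $0\ne u_\gamma\in\mathfrak g_\gamma$. Every $\gamma\in S$ vanishes on $\mathfrak s$.

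*Orthogonality.* Let $\beta$ be a vertex of the convex hull of $S$. Choose a real linear function $\lambda$ on $\mathfrak h^*$ with $\lambda(\gamma)>\lambda(\beta)$ for all other $\gamma\in S$. Choose $f\in\mathfrak g_{-\beta}$ with $[u_\beta,f]=h_\beta$. Then
$$x:=[u,f]=h_\beta+n,\qquad n\in\bigoplus_{\lambda(\delta)>0}\mathfrak g_\delta .$$
The element $x$ commutes with $\mathfrak s$. It also commutes with $u$, because $[u,x]=\frac12[c,f]=0$. Its semisimple part $x_s$ then commutes with both, so $x_s\in\mathfrak s$ by maximality.

The nilpotent part of $x$ is $(h_\beta-x_s)+n$. Order a weight basis of $\mathfrak g$ by $\lambda$. This element then acts by a triangular matrix whose diagonal entry on $\mathfrak g_\gamma$ is $\gamma(h_\beta-x_s)$. These entries must vanish, so
$$(\beta,\gamma)=\gamma(h_\beta)=\gamma(x_s)=0\qquad\text{for all }\gamma\in S.$$
The vertices span $E=\operatorname{span}_{\mathbb R}S$. Hence the form vanishes identically on $E$.

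*Independence.* Choose a real linear function $\mu$ that vanishes on $E$ but on no root outside $E$. Define positive roots by a small generic perturbation of $\mu$, so that $\mu\ge0$ on positive roots.

If a root in $E$ were a sum of two positive roots, then $\mu$ would vanish on both. Both would lie in $E$, contradicting Lemma 2. By (F4), the positive roots in $E$ are therefore linearly independent. Choosing one element of $S$ from each pair $\pm\alpha$ that meets $S$ gives (1). ∎

## 4. The supergroup theorem

In this section $G$ is an affine algebraic supergroup and $\mathfrak g$ is its Lie superalgebra. For $u\in\mathfrak g_1$, let $d$ be the derivation of $\mathbb C[G]$ given by infinitesimal conjugation by $u$. In all cases below $d^2=0$. The cohomology of $d$ is a Hopf superalgebra, and so defines a supergroup $\widetilde{G_u}$.

**Theorem B** (Sherman).

1. *If $G=GL(m|n)$ and $u^2=0$, with $u$ a matrix of rank $r$, then $\widetilde{G_u}\cong GL(m-r|n-r)\times\mathbb G_a^{0|r}$.*
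2. *If $G=Q(n)$ and $u=\left(\begin{smallmatrix}0&X\\X&0\end{smallmatrix}\right)$, with $X^2=0$ and $X$ of rank $r$, then $\widetilde{G_u}\cong Q(n-2r)\times\mathbb G_a^{0|r}$.*
3. *If $G=Q(n)$ and $u=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$, then $\widetilde{G_u}\cong\mathbb G_a^{0|n}$. If $G=GL(1|1)$ and $u\ne0$, then $\widetilde{G_u}\cong\mathbb G_a^{0|1}$.*
4. *If $[\mathfrak g_1,\mathfrak g_1]=0$, then $\widetilde{G_u}\cong(\mathfrak g_1/[\mathfrak g_0,u])\rtimes\operatorname{Stab}_{G_0}(u)$.*

Sherman proves parts 1 and 2 by separate spectral sequence calculations in coordinates. Serganova and Sherman [SS2] extend them to all elements with semisimple square, using a general localization theorem. We need only the following elementary lemma. The choice of $\theta$ in its proof comes from the treatment of nowhere vanishing vector fields in [SS2, §3].

**Lemma 4.** *Let $R$ be a supercommutative algebra with an odd derivation $d$ of square zero. Let $I$ be the ideal generated by $R_1$ and $dR_1$. If $f\in R_0$ is invertible modulo $I$, then $R\to R[f^{-1}]$ is a quasi-isomorphism.*

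*Proof.* Modulo nilpotents we can write $fg=1+\sum b_i\,d\theta_i$, with $g,b_i$ even and $\theta_i$ odd. Put $\theta=\sum b_i\theta_i$ and $w=1+d\theta$. Then $w-fg$ is nilpotent, so $R[w^{-1}]=R[f^{-1}][w^{-1}]$.

The element $w$ is closed and acts as the identity on cohomology. By exactness of localization, inverting it changes the cohomology of neither $R$ nor $R[f^{-1}]$. ∎

For a finite-dimensional associative superalgebra $A$, write $A^\times$ for its supergroup of units. On $A^\times$, the derivation $d$ is the linear vector field given by $\operatorname{ad}u$.

**Lemma 5.** *Let $u\in A_1$ have scalar square. Suppose $A=A'\oplus N$ as $\operatorname{ad}u$-complexes, where $A'$ is a unital subalgebra and $N$ is acyclic. Suppose that an element of $A_0^u$ is invertible exactly when its $A'$-component is. Then restriction $\mathbb C[A^\times]\to\mathbb C[A'^\times]$ induces an isomorphism of Hopf superalgebras on cohomology.*

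*Proof.* Put $R=S(A^*)=S(A'^*)\otimes S(N^*)$. Let $\delta,\delta'\in R$ be the determinants of left multiplication in $A_0$ and $A_0'$. They have the same zeros on $\operatorname{Spec}(R/I)=A_0^u$. By the Nullstellensatz and Lemma 4, both arrows in
$$\mathbb C[A^\times]=R[\delta^{-1}]\longrightarrow R[(\delta\delta')^{-1}]\longleftarrow R[\delta'^{-1}]=\mathbb C[A'^\times]\otimes S(N^*)$$
are quasi-isomorphisms.

All three algebras restrict compatibly to $\mathbb C[A'^\times]$. Restriction from the last is a quasi-isomorphism, because $H(S(N^*))=S(H(N^*))=\mathbb C$. Hence so is restriction from the first, and that map is a Hopf homomorphism. ∎

**The de Rham example.** Let $B$ be a purely even product of matrix algebras whose sizes sum to $r$. Let $B[v]=B\oplus Bv$, where $v$ is odd, commutes with $B$ and has scalar square. Give it the differential $b+b'v\mapsto b'$.

On $B[v]^\times$, the derivation $d$ sends each even coordinate, up to sign, to the corresponding odd coordinate. So $\mathbb C[B[v]^\times]$ is the algebraic de Rham complex of $B^\times$. By Grothendieck's comparison theorem [G] and the classical cohomology of $GL_k(\mathbb C)$, its cohomology is an exterior algebra on $r$ odd generators. The resulting supergroup has trivial even part, so it is $\mathbb G_a^{0|r}$.

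*Proof of parts 1 and 2.* Write $G=A^\times$, where $A$ is $\operatorname{End}(\mathbb C^{m|n})$ or the queer matrix superalgebra. Choose $v\in A_1$ with
$$v^2=0,\qquad uvu=u,\qquad vuv=v.$$
To find it, put $u$ (in a homogeneous basis), respectively $X$, in Jordan form and transpose.

Then $p=uv$, $q=vu$ and $e=1-p-q$ are orthogonal idempotents. The elements $p,u,v,q$ multiply like $2\times2$ matrix units. Let $M$ be their span and put $P=pAp$. Then $(1-e)A(1-e)\cong P\otimes M$, where an even element $a\otimes1_M$ corresponds to $a+vau$. Set
$$A'=eAe\ \oplus\ P_0\otimes\langle1_M,v\rangle,$$
$$N=eA(1-e)\ \oplus\ (1-e)Ae\ \oplus\ P_1\otimes M\ \oplus\ P_0\otimes\langle q,u\rangle .$$

We have $[u,v]=1_M=1-e$ and $[u,q]=u$. So the last two summands of $N$ are acyclic. Multiplication by $v$ contracts the first two, up to sign.

An element $x\in A_0^u$ preserves $\operatorname{im}u\subseteq\ker u$, so it is block triangular for $p,e,q$. It also satisfies $qxq=v(pxp)u$. Its block diagonal part therefore lies in $A'$, and its remaining blocks lie in $N$. Thus Lemma 5 applies.

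Now $A'^\times=(eAe)^\times\times P_0[v]^\times$, and $d$ vanishes on the first factor. That factor is $GL(m-r|n-r)$ or $Q(n-2r)$. The algebra $P_0$ is, respectively, $\operatorname{Mat}_a\times\operatorname{Mat}_b$ with $a+b=r$, or $\operatorname{Mat}_r$. The de Rham example finishes the proof. ∎

*Proof of part 3.* The case of $Q(n)$ is the de Rham example with $B=\operatorname{Mat}_n$ and $v=u/2$.

For $GL(1|1)$, part 1 lets us assume that $u^2$ is a nonzero scalar $\lambda$. Then $A_0^u$ consists of scalars. Apply Lemma 5 with $A'=\langle1,v\rangle$ and $N=\langle h,[u,h]\rangle$, where $v=u/(2\lambda)$ and $h=\operatorname{diag}(1,-1)$. This leaves the de Rham example with $B=\mathbb C$. ∎

*Proof of part 4.* Here $G=\mathfrak g_1\rtimes G_0$ and $\mathbb C[G]=\mathbb C[G_0]\otimes\Lambda\mathfrak g_1^*$. The derivation $d$ kills $\mathbb C[G_0]$. Up to sign, it sends $\xi\in\mathfrak g_1^*$ to the function $g\mapsto\xi(gu-u)$.

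Let $C=\operatorname{Stab}_{G_0}(u)$, a smooth subgroup with ideal $J\subseteq\mathbb C[G_0]$, and let $W=[\mathfrak g_0,u]$. Choose a basis $\{\xi_i,\eta_j\}$ of $\mathfrak g_1^*$ in which the $\eta_j$ form a basis of $W^\perp$. At each point of $C$, the differential of $g\mapsto gu$ has image $W$, and its kernel is the tangent space of $C$. Hence the $d\xi_i$ form a basis of $J/J^2$, and $d\eta_j\in J^2$.

By Nakayama's lemma, the $d\xi_i$ generate $J$ after we invert some $f\in1+J$. By Lemma 4 this does not change the cohomology. We can now write $d\eta_j=\sum_i b_{ji}\,d\xi_i$ with $b_{ji}\in J$. The elements $\eta_j'=\eta_j-\sum_i b_{ji}\xi_i$ are closed, and the complex is the Koszul resolution of $\mathbb C[C]$ tensored with $\Lambda(\eta_j')$. Its cohomology is $\mathbb C[C]\otimes\Lambda(\eta'_j)$.

Restriction to the subgroup $\mathfrak g_1\rtimes C$, on which $d$ vanishes, is a Hopf homomorphism sending $\eta_j'$ to $\eta_j$. It identifies the cohomology with $\mathbb C[C]\otimes\Lambda W^\perp=\mathbb C[(\mathfrak g_1/W)\rtimes C]$. ∎
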